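\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\MED}{\mathrm{MED}}

\begin{document}

\title{Asymptotically Optimal Reallocation Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study combinatorial exchanges in which every player owns at most $t$ items, may both buy and sell, and has a private subadditive valuation. Blumrosen and Dobzinski gave a truthful, individually rational and weakly budget balanced mechanism that approximates the optimal welfare within a factor of $8H_t$, where $H_t$ is the $t$'th harmonic number.

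We show that the best possible factor is $(1+o(1))\ln t$. Our mechanism is strongly budget balanced and needs only the median value of each endowment. The matching lower bound holds even if all distributions are known and money may be burned. We also determine the best factor when incentives and participation are Bayesian: it is $(\frac12+o(1))\ln t$.
\end{abstract}

\section{Introduction}

Resources that already have owners can be reallocated only with the owners' consent, and the money that buys this consent has to come from the other participants. When values are private, these constraints rule out full efficiency even for one item and two players \cite{MS83}. This paper asks how much welfare they cost in a general market.

In a \emph{combinatorial exchange} each player $i$ starts with a bundle $E_i$ of indivisible items and has a subadditive valuation over all the items in the market. Valuations are drawn independently. We look for mechanisms that are \emph{truthful} (in dominant strategies, for every outcome of the random coins), \emph{individually rational} and \emph{budget balanced}. Let $t=\max_i|E_i|$. The Combinatorial Median mechanism of Blumrosen and Dobzinski \cite{BD14} has these properties, although it may burn money, and its approximation ratio is $8H_t$.

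Later work obtained better ratios in special cases. For bilateral trade the guarantee of fixed prices is now known exactly (see, e.g., \cite{LSD26}). For markets that are divided in advance into buyers and sellers, where each seller owns one item or is additive, Colini-Baldeschi et al.\ \cite{CGK17} and Braun and Kesselheim \cite{BK21} give constant ratios with strong budget balance for several classes of buyers. In such markets D\"utting et al.\ \cite{DFL21} get a ratio of $2$ for subadditive buyers, with weak budget balance. For the general model, $8H_t$ is the best published guarantee that we know of. We determine the optimal ratio up to lower order terms.

\subsubsection*{Truthful Exchanges}

\noindent\textbf{Theorem:} Subadditive combinatorial exchanges admit a truthful, individually rational, strongly budget balanced mechanism with approximation ratio
\[
H_t+O\big(\sqrt{H_t\log(2H_t)}\big)=(1+o(1))\ln t .
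\]
Its only information about the distributions is the median of each $v_i(E_i)$.

\medskip
We keep the architecture of \cite{BD14}. Some players become sellers and get an offer for their whole endowment. The others bid in a VCG auction whose objective carries a harmonic penalty, which makes the revenue cover the offers. Two changes remove the constant in front of $H_t$.

First, only a $1/k$ fraction of the players become sellers. This divides both the attainable value and the penalty by $k$. Their ratio is unaffected, and now almost everybody can buy. Second, the median may be twice the expected value of the endowment, and the penalty multiplies any overpayment by $H_t$. We therefore offer the median at a random discount. Most offers are then useless, but the auction is free to ignore them, and so is the analysis. Both changes cost only an additive term in the ratio.

For markets that are divided in advance into buyers and sellers we get $H_t+O(\log(2H_t))$. For small $t$, another setting of the parameters gives $4H_t+4$, which never exceeds $8H_t$. These two variants are weakly budget balanced.

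\subsubsection*{A Matching Impossibility}

\noindent\textbf{Theorem:} Every truthful, individually rational, weakly budget balanced mechanism has approximation ratio at least $\ln t-O(\log\log t)$. This holds even if one player owns all the items and the mechanism knows all the distributions.

\medskip
We start from the equal-revenue instance that Dobzinski et al.\ \cite{DMRS08} used for cost sharing: the buyers have a total value of about $\ln t$, but cannot be made to pay more than $1$ in expectation. If every sale cost the seller his entire value, slightly above $1$, we would be done. No subadditive seller behaves like this. Out of any two disjoint bundles, there is one that he can give up while keeping half of his value.

In our instance each buyer wants a few random items, and selling few items is cheap. The main step shows that a truthful mechanism cannot exploit this: when it takes an $x$ fraction of the items from the seller, the buyers get only about an $x$ fraction of what they want. We do not need a characterization of truthful mechanisms. Instead we construct a long sequence of seller valuations, each refusing one more kind of bundle than its predecessor, and one buyer valuation that always prefers the kind that is about to be refused. Each time this buyer gets his way, the seller has to change his choice at the next step. By an isolation argument in the style of \cite{MVV87}, almost every change costs the seller a noticeable amount, so changes are rare.

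\subsubsection*{Bayesian Exchanges}

A Bayesian mechanism \emph{can} exploit the fact that partial sales are cheap. This is worth exactly a factor of two.

\medskip
\noindent\textbf{Theorem:} The optimal ratio of Bayesian truthful, interim individually rational mechanisms is $(\frac12+o(1))\ln t$. The upper bound holds with ex post strong budget balance, and the lower bound holds even if a deficit is only forbidden in expectation.

\medskip
The mechanism uses the potential of Hart and Mas-Colell \cite{HM89} as the penalty, as in the Potential Mechanism of Dobzinski and Ovadia \cite{DO17}. There the cost function is public, whereas here the costs are private. The lower bound is a direct adaptation of the instance of \cite{DMRS08}, whose Bayesian version is due to Fu et al.\ \cite{FLSS13}. Bergemann et al.\ \cite{BCW26} recently showed that half of the optimal gains from trade is attainable in a class of multidimensional markets. By our lower bound, no such guarantee extends to sellers with general subadditive valuations.

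\subsubsection*{Conclusions and Future Directions}

Our bounds settle the leading term. They leave open the second order term and the exact ratio for small $t$. For mechanisms that are truthful in expectation they place the leading constant between $\frac12$ and $1$, and we do not know its value. As in \cite{BD14}, our mechanisms solve a welfare maximization problem exactly, and we make no claim about running time.

\subsubsection*{Organization}

Section \ref{sec:model} contains the definitions. The truthful mechanism is in Section \ref{sec:upper} and the matching lower bound is in Section \ref{sec:lower}. Section \ref{sec:bayes} treats Bayesian mechanisms.

\section{The Framework}\label{sec:model}

There is a set $N$ of $n\ge2$ players and a finite set $M$ of items, partitioned into publicly known and possibly empty endowments $E_1,\dots,E_n$. We write $E_T=\bigcup_{j\in T}E_j$, $t=\max_i|E_i|\ge 1$, and $H=H_{\min(t,n)}\le H_t$. A \emph{valuation} is a monotone function $v:2^M\to\mathbb R_+$ with $v(\emptyset)=0$ and $v(A\cup A')\le v(A)+v(A')$. The valuations $v_i$ are drawn independently, from distributions with finite expectations.

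A mechanism receives reported valuations and outputs disjoint bundles $A_i$ and payments $p_i$, which may be negative. As in \cite{BD14}, items may be left unallocated. The \emph{gain} of player $i$ is $v_i(A_i)-p_i-v_i(E_i)$. The following properties are required for every profile of valuations and every outcome of the coins.
\begin{itemize}
\item \textbf{Truthfulness.} No player can increase his gain by misreporting.
\item \textbf{Individual Rationality.} The gain of a truthful player is nonnegative.
\item \textbf{Budget Balance.} It is \emph{strong} if $\sum_ip_i=0$ and \emph{weak} if $\sum_ip_i\ge0$.
\end{itemize}
A mechanism is \emph{Bayesian truthful}, or \emph{interim individually rational}, if the corresponding property holds for each $v_i$ in expectation over the coins and the valuations of the other players, who report truthfully.

Let $\OPT$ be the expectation of $\max_A\sum_iv_i(A_i)$ and let $\ALG$ be the expected welfare of the mechanism. The approximation ratio is the worst case of $\OPT/\ALG$. Let $\mu_i=\Ex[v_i(E_i)]$ and $W=\sum_i\mu_i$. Adding up the gains shows that every interim individually rational, weakly budget balanced mechanism satisfies
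\begin{equation}\label{eq:W}
\ALG\ge W .
\end{equation}
We use two folklore facts. First, a monotone function that vanishes on $\emptyset$, and whose other values all lie in an interval $[a,2a]$, is subadditive. Second, if $v$ is a valuation and $R_1,\dots,R_k$ are identically distributed random bundles whose union always contains $A$, then $\sum_{\ell}v(R_\ell)\ge v(A)$, and so
\begin{equation}\label{eq:cover}
\Ex[v(R_1)]\ge v(A)/k .
\end{equation}

\section{Truthful Exchanges}\label{sec:upper}

The first two subsections are written in enough generality to serve Section \ref{sec:bayes} as well.

\subsection{Detour: Auctions that Cover a Tariff}\label{sec:potential}

The auction in this subsection is the Potential Mechanism of \cite{DO17}. Its special case of flat tariffs is from \cite{BD14}. We include the short analysis.

Let $B$ be a set of buyers and let $\hat S$ be a disjoint set of sellers. Each $j\in\hat S$ has a \emph{tariff}, which is a monotone function $C_j:2^{E_j}\to\mathbb R_+$ with $C_j(\emptyset)=0$. An \emph{assignment} $X=(X_i)_{i\in B}$ consists of disjoint subsets of $E_{\hat S}$. Write $X(T)=\bigcup_{i\in T}X_i$, and let $B_p$ contain each buyer independently with probability $p$. Define
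\[
\Phi_j(X)=\int_0^1\Ex\big[C_j(E_j\cap X(B_p))\big]\,\frac{dp}{p}.
\]
Let $\kappa\le\min(t,n)$ be the number of buyers who get an item of $E_j$. If the tariff is \emph{flat}, that is, $C_j(T)=P$ for all $T\ne\emptyset$, then
\begin{equation}\label{eq:flat}
\Phi_j(X)=P\int_0^1\frac{1-(1-p)^\kappa}{p}\,dp=P\cdot H_\kappa\le P\cdot H .
\end{equation}

The \emph{potential auction} chooses an assignment $X$ that maximizes
\[
\sum_{i\in B}v_i(E_i\cup X_i)-\sum_{j\in\hat S}\Phi_j(X),
\]
breaking ties in a fixed order. Let $Z$ be the maximum, and let $Z_{-i}$ be the maximum over assignments with $X_i=\emptyset$. Buyer $i$ ends up with $E_i\cup X_i$ and pays
\[
p_i=\big(Z_{-i}-v_i(E_i)\big)-\big(Z-v_i(E_i\cup X_i)\big).
\]

\begin{lemma}\label{lem:potential}
The potential auction is truthful and individually rational for the buyers. Its revenue is at least $\sum_{j\in\hat S}C_j(E_j\cap X(B))$, with equality if there is only one buyer.
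\end{lemma}
\begin{proof}
The first term of $p_i$ does not depend on the report of $i$, and the second is the objective without the value of $i$. These are VCG payments, and the gain of a truthful buyer is $Z-Z_{-i}\ge0$.

Let $X^{-i}$ be $X$ with $X_i$ replaced by $\emptyset$. It is a candidate for $Z_{-i}$, so $p_i\ge\sum_j(\Phi_j(X)-\Phi_j(X^{-i}))$. With one buyer it is the only candidate, and equality holds. Fix $j$, and let $g(q)$ be the expectation of $C_j(E_j\cap X(T))$ when each buyer $i$ joins $T$ independently with probability $q_i$. The function $g$ is multilinear. Thus changing coordinate $i$ of $(p,\dots,p)$ to $0$ decreases $g$ by $p\,\partial_ig(p,\dots,p)$, and
\[
\sum_{i\in B}\big(\Phi_j(X)-\Phi_j(X^{-i})\big)=\int_0^1\sum_{i\in B}\partial_ig(p,\dots,p)\,dp=g(1,\dots,1)=C_j(E_j\cap X(B)).\qedhere
\]
\end{proof}

\subsection{Few Sellers, Many Buyers}\label{sec:template}

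Both of our mechanisms follow this template, which has an integer parameter $k\ge2$.
\begin{enumerate}
\item Assign roles uniformly at random. A set $S$ of $s=\lceil (n-1)/k\rceil$ players are \emph{sellers}. If $n\ge3$, one other player is a \emph{bystander}. The remaining players form the set $B$ of \emph{buyers}.
\item Each seller $j$ is given a tariff $C_j$ that does not depend on any report. Whether he becomes \emph{active} depends only on the roles, his own report, and coins tossed separately for him.
\item Run the potential auction with the buyers and the set $\hat S$ of active sellers. Let $X$ be its assignment.
\item Pay $C_j(E_j\cap X(B))$ to each active seller $j$, and give the remaining money to the bystander. The bystander and the inactive sellers keep their endowments.
\end{enumerate}
Giving the surplus to an excluded player is a known device (see the discussion of budget balance in \cite{CGK17}). By Lemma \ref{lem:potential} the surplus is nonnegative, and it is zero when $n=2$. The template is therefore strongly budget balanced. It is truthful and individually rational for the buyers, and for the bystander, whose report is ignored.

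Let $\sigma=s/n$ and $b=|B|/n$ be the probabilities that a given player is a seller and a buyer.

\begin{lemma}\label{lem:welfare}
Let $d\ge2$ be an integer and let $\gamma\ge0$. Suppose that for every choice of roles and every seller $j$ there is an event ``$j$ is selected'', determined by $v_j$ and by coins tossed separately for $j$, such that
\begin{enumerate}
\item[(i)] $j$ is selected with probability exactly $1/d$, and a selected seller is active;
\item[(ii)] $\Ex[\max_X\Phi_j(X)\mid j\text{ is selected}]\le\gamma\mu_j$.
\end{enumerate}
Then, under truthful reports,
\begin{equation}\label{eq:Z}
\Ex[Z]\ge\frac{b}{kd}\,\OPT-\frac{\sigma\gamma}{d}\,W .
\end{equation}
If in addition the mechanism is interim individually rational and $k\le3H$, then its approximation ratio is at most $k(d+\sigma\gamma)/b\le(1+O(1/k))\,\gamma+4kd$.
\end{lemma}
\begin{proof}
Let $X^*$ maximize $\sum_{i\in B}v_i(E_i\cup X_i)$ over all assignments of $E_S$ to the buyers, and let $Y$ be the maximum. We choose $X^*$ as a function of the roles and the buyers' valuations only.

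\begin{claim}\label{cl:roles}
$\Ex[Y]\ge\frac bk\OPT$.
\end{claim}
\begin{proof}
Fix all valuations and an optimal allocation $(O_i)$. Then $Y\ge\sum_{i\in B}v_i(E_i\cup(O_i\cap E_S))$. Given that $i$ is a buyer, $S$ is a uniformly random $s$-subset of $N\setminus\{i\}$. Since $ks\ge n-1$, we can cover $N\setminus\{i\}$ by $k$ subsets of size $s$. After a uniformly random permutation of $N\setminus\{i\}$, each of them is distributed as $S$. By \eqref{eq:cover}, the conditional expectation of $v_i(E_i\cup(O_i\cap E_S))$ is at least $v_i(O_i)/k$. Multiply by $b$ and sum over $i$.
\end{proof}

\begin{claim}\label{cl:select}
Given the roles and the buyers' valuations, the expectation of $Z$ is at least $\frac1d\big(Y-\gamma\sum_{j\in S}\mu_j\big)$.
\end{claim}
\begin{proof}
Under this conditioning $X^*$ is fixed, and the set $R$ of selected sellers contains each seller independently with probability $1/d$. The assignment $X'_i=X_i^*\cap E_R$ is available to the auction. If we color the sellers independently and uniformly with $d$ colors, every color class is distributed as $R$. By \eqref{eq:cover}, the expected value of the buyers under $X'$ is at least $Y/d$. We have $\Phi_j(X')=0$ for $j\notin R$, so by (ii) the expected penalty of $X'$ is at most $\sum_{j\in S}\gamma\mu_j/d$.
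\end{proof}

The two claims give \eqref{eq:Z}. Penalties are nonnegative, so $\ALG\ge\Ex[Z]$. Together with \eqref{eq:W} this yields $\OPT\le\frac kb(d+\sigma\gamma)\ALG$.

It remains to estimate the parameters. We have $b=\frac12$ for $n=2$ and $b=\frac13$ for $n=3$. For $n\ge4$ we have $b\ge\frac12-\frac1n\ge\frac14$, because $s\le n/2$. Also, $k\sigma\le1+k/n$ and $1-b\le1/k+2/n$. Finally, $k\le3H\le3(1+\ln n)$ implies $k/n=O(1/k)$. Hence $1/b\le4$ and $k\sigma/b\le1+O(1/k)$.
\end{proof}

\subsection{The Discounted Median Mechanism}

Let $\MED_j$ be a median of $v_j(E_j)$ and let $J\ge1$ be an integer. Define $J$ prices for player $j$:
\[
P_{j,a}=(1-2^{-a})\,\MED_j\quad\text{for }1\le a<J,\qquad P_{j,J}=\MED_j .
\]
The \emph{Discounted Median} mechanism completes the template as follows.
\begin{enumerate}
\item Each seller $j$ gets the flat tariff with price $P_j=P_{j,a}$, where $a$ is drawn uniformly from $\{1,\dots,J\}$, independently for each seller.
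\item Seller $j$ is active if and only if he reports $v_j(E_j)\le P_j$.
\item If the auction assigns an item of $E_j$, then seller $j$ gives up all of $E_j$ (and is paid $P_j$). Otherwise he keeps $E_j$.
\end{enumerate}

\begin{theorem}\label{thm:upper}
The Discounted Median mechanism is truthful, individually rational and strongly budget balanced. With $J=1+\lceil\log_2H\rceil$ and $k=1+\lceil\sqrt{H/J}\rceil$, its approximation ratio is at most $H+O\big(\sqrt{H\log(2H)}\big)$.
\end{theorem}
\begin{proof}
For the first statement we only have to consider the sellers. Fix the coins and the other reports. The report of seller $j$ determines only whether he is active. His gain is $0$ if he is inactive, and it is $0$ or $P_j-v_j(E_j)$ if he is active. It is therefore optimal to be active exactly when $v_j(E_j)\le P_j$, and the resulting gain is nonnegative.

\begin{claim}\label{cl:median}
For every $J\ge1$, conditions (i) and (ii) of Lemma \ref{lem:welfare} hold with $d=2J$ and $\gamma=(1+2^{1-J})H$.
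\end{claim}
\begin{proof}
Write $y=v_j(E_j)$. Choose an event ``$j$ is low'' of probability exactly $\frac12$, such that $y\le\MED_j$ when it occurs and $y\ge\MED_j$ otherwise. (An atom at the median is split with an auxiliary coin.) Then
\begin{equation}\label{eq:mu}
\mu_j\ge\tfrac12\big(\Ex[y\mid j\text{ is low}]+\MED_j\big)\ge\tfrac12\MED_j .
\end{equation}
For a low seller, let $a(y)$ be the smallest index $a$ with $P_{j,a}\ge y$. Say that $j$ is selected if he is low and the index drawn for him is $a(y)$. This gives (i). Moreover, $y$ has the same distribution given that $j$ is selected as given that $j$ is low.

Let $a=a(y)$. By minimality $y\ge(1-2^{-(a-1)})\MED_j$, which also holds trivially for $a=1$. Hence $\frac12(y+\MED_j)\ge(1-2^{-a})\MED_j$, and so
\[
P_{j,a}\le\tfrac12(y+\MED_j)+2^{-J}\MED_j .
\]
By \eqref{eq:mu}, $\Ex[P_j\mid j\text{ is selected}]\le(1+2^{1-J})\mu_j$. Now (ii) follows from \eqref{eq:flat}.
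\end{proof}

For our parameters $\gamma\le H+1$ and $2\le k\le3H$. By Lemma \ref{lem:welfare} the ratio is at most $H+O(1+H/k+kJ)=H+O(\sqrt{HJ})$.
\end{proof}

The two variants mentioned in the introduction are proved in the appendix. Call a market \emph{two-sided} if every player with a nonempty endowment has value only for his own items, that is, $v_j(A)=v_j(A\cap E_j)$.

\begin{proposition}\label{prop:variants}
There are truthful, individually rational, weakly budget balanced mechanisms that use only the medians and have approximation ratio at most
\begin{enumerate}
\item[(a)] $4H+4$ in every market;
\item[(b)] $H+2\lceil\log_2H\rceil+4$ in two-sided markets.
\end{enumerate}
\end{proposition}

\section{A Matching Impossibility}\label{sec:lower}

\subsection{Equal-Revenue Buyers}\label{sec:buyers}

Let $t$ be large, and set
\[
\lambda=\lceil\ln t\rceil,\qquad \delta=1/\lambda,\qquad r=4\lambda^3,\qquad K=\lambda^{10},\qquad h=\Big\lfloor\frac{t}{\lambda rK}\Big\rfloor,\qquad m=Kh .
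\]
One seller owns the entire set $M$ of $t$ items, and there are $m$ buyers with empty endowments. We say that \emph{trade} occurs if the seller does not keep all of $M$. The \emph{revenue} is the total payment of the buyers.

A \emph{random list} $G$ is a sequence of $r$ independent uniformly random items. Let $\varphi_G(A)$ be the fraction of the entries of $G$ that belong to $A$. Buyer $i$ draws a random list $G_i$ and an independent $y_i\in\{1,\dots,h\}$ with $\Pr[y_i\ge a]=1/a$ for $a=1,\dots,h$. His valuation is the additive function
\[
v_i=\frac{y_i}{m}\,\varphi_{G_i}.
\]
Note that the value of a buyer never exceeds $h/m$, and that $h<t$.

\begin{lemma}\label{lem:opt}
$\OPT\ge\ln t-O(\log\log t)$. If trade occurs with probability $O(\delta^2)$, then the expected total value of the buyers for their bundles is $O(\delta)$.
\end{lemma}
\begin{proof}
Give each buyer the items that appear in his list and in no other list. A given entry of $G_i$ appears in another list with probability at most $mr/t\le\delta$, and $\Ex[y_i]=H_h$. Hence $\OPT\ge(1-\delta)H_h=\ln t-O(\log\log t)$.

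The total value of the buyers is $0$ without trade, and it is always at most $\Theta=\sum_iy_i/m$. Since $\Ex[y_i^2]=\sum_{a\le h}(2a-1)/a\le2h$, the variance of $\Theta$ is at most $2/K$. Therefore $\Ex[\Theta\cdot\one_{\text{trade}}]\le H_h\Pr[\text{trade}]+\sqrt{2/K}=O(\delta)$.
\end{proof}

\begin{lemma}\label{lem:revenue}
Let the seller's report be drawn independently of the buyers' valuations. Suppose that against this report the mechanism is Bayesian truthful and interim individually rational for the buyers. Then for every $\xi\ge0$ the expected revenue is at most
\[
\xi\big(\Pr[\text{trade}]+\delta^5\big)+\max_i\Pr\big[\varphi_{G_i}(A_i)>\xi\mid y_i=h\big].
\]
For $\xi=1$ the last term is zero.
\end{lemma}
\begin{proof}
We use the standard virtual value computation. Fix $i$ and $G_i$. Let $\chi(a)$ and $g(a)$ be the expectations of $\varphi_{G_i}(A_i)$ and of the gain of $i$ when $y_i=a$. We have $g(1)\ge0$. Also $g(a+1)\ge g(a)+\chi(a)/m$, since type $a+1$ can report $a$. So the expected payment of type $a$ is at most $\frac1m\big(a\chi(a)-\sum_{a'<a}\chi(a')\big)$. When we average over $y_i$, the coefficient of $\chi(a)/m$ is $a\Pr[y_i=a]-\Pr[y_i>a]$. This is $0$ for $a<h$ and $1$ for $a=h$. Averaging over $G_i$ as well,
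\[
m\,\Ex[p_i]\le\Ex[\varphi_{G_i}(A_i)\mid y_i=h]\le\xi\Pr[\text{trade}\mid y_i=h]+\Pr[\varphi_{G_i}(A_i)>\xi\mid y_i=h].
\]
Let $\nu$ be the number of buyers with $y_i=h$. It has mean $K$ and variance at most $K$, so
\[
\frac1m\sum_i\Pr[\text{trade}\mid y_i=h]=\Ex\Big[\frac\nu K\one_{\text{trade}}\Big]\le\Pr[\text{trade}]+K^{-1/2}.
\]
The lemma follows, since $K^{-1/2}=\delta^5$.
\end{proof}

\subsection{The Lower Bound}

With probability $1$, the valuation of the seller is
\[
w^*(T)=\frac{|T|}{t}+4\delta\big(\one_{T\ne\emptyset}+\one_{T=M}\big).
\]
It is subadditive, being a sum of two subadditive functions. Giving up a nonempty set $D$ costs this seller at least $|D|/t+4\delta$, and giving up $M$ costs him $1+8\delta$.

\begin{theorem}\label{thm:lower}
In this market every truthful, individually rational, weakly budget balanced mechanism has $\ALG\le1+O(\delta)$. Its approximation ratio is therefore at least $\ln t-O(\log\log t)$.
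\end{theorem}
\begin{proof}
By fixing the coins we may assume that the mechanism is deterministic. Let $D^*$ be the set of items that the seller gives up when he reports $w^*$. It is a function of the buyers' valuations. For $x\in\{\delta,2\delta,\dots,1\}$, let $Q_x$ be the event that $D^*\ne M$ and $x-\delta<|D^*|/t\le x$. Most of the proof is devoted to showing that
\begin{equation}\label{eq:Qx}
\Pr[Q_x]=O(\delta^4),
\end{equation}
uniformly in $x$. Fix $x$.

\medskip\noindent\textbf{A sequence of sellers.} Let $L=t^6$ and $\zeta=t^{-4}$. Draw random lists $R_0,\dots,R_{L-1}$. For each item $e$ draw $z_e$ uniformly from $\{\zeta,2\zeta,\dots,t^2\zeta\}$. All these draws are independent of each other and of the buyers' valuations.

Say that a set $D$ \emph{hits} a list $R$ if $\varphi_R(D)>x+\delta$. For $0\le\ell\le L$, say that $D$ is \emph{$\ell$-allowed} if $D\ne M$ and $D$ hits none of $R_0,\dots,R_{\ell-1}$. Subsets of $\ell$-allowed sets are $\ell$-allowed. Put $c(\emptyset)=0$, and for $D\neq\emptyset$ put
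\[
c(D)=x+2\delta+\sum_{e\in D}z_e\ \in\ [x+2\delta,\,x+3\delta].
\]
Define
\[
c_\ell(D)=\begin{cases}c(D)&\text{if $D$ is $\ell$-allowed,}\\ 6tL&\text{if $D=M$,}\\ 3tL&\text{otherwise,}\end{cases}
\qquad\qquad w_\ell(T)=6tL-c_\ell(M\setminus T).
\]
The function $w_\ell$ is monotone, it vanishes on $\emptyset$, and its other values lie in $[3tL,6tL]$. Thus it is a valuation, and giving up $D$ costs a seller with this valuation exactly $c_\ell(D)$.

In every profile that we consider, the total value of the buyers is below $3tL$. By individual rationality and budget balance the seller then receives less than $3tL$. Hence a seller who reports $w_\ell$ always gives up an $\ell$-allowed set.

Consider the experiment in which $\ell$ is uniform in $\{0,\dots,L-1\}$, the seller reports $w_\ell$, and the buyers are drawn as in Section \ref{sec:buyers}. Let $\pi$ be the probability of trade in this experiment.

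\begin{claim}\label{cl:transfer}
$\Pr[Q_x]\le\pi+t^{-2}$.
\end{claim}
\begin{proof}
Fix buyers' valuations for which $Q_x$ holds. By individual rationality, the report $w^*$ earns the seller more than $x+3\delta$ for the set $D^*$. Since $|D^*|/t\le x$, Hoeffding's inequality shows that $D^*$ hits a random list with probability at most $e^{-2\delta^2r}\le t^{-8}$. So with probability at least $1-t^{-2}$ it is $\ell$-allowed for every $\ell$. In that case seller $w_\ell$ has a positive gain from reporting $w^*$, and hence also from reporting the truth. Without trade the revenue is at most $0$, and so is the seller's gain. Therefore trade occurs.
\end{proof}

The next claim is the main step.

\begin{claim}\label{cl:key}
In the experiment, $\Pr[A_i\text{ hits }G_i\mid y_i=h]\le3/t$ for every buyer $i$.
\end{claim}
\begin{proof}
Fix the valuations $v_{-i}$ of the other buyers. For $0\le\ell<L$, call $\ell$ \emph{successful} if the bundle of buyer $i$ hits $R_\ell$ when he reports $\frac hm\varphi_{R_\ell}$ and the seller reports $w_\ell$. The list $R_\ell$ is independent of $w_\ell$ and is distributed as $G_i$. It therefore suffices to show that the expected number of successful indices is at most $3L/t$. We show this for every fixed choice of the lists, using only the randomness of $z$.

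For a nonempty bundle $A$, let $\rho(A)$ be the smallest $\ell$ such that $A$ hits $R_\ell$, and let $\rho(A)=L$ if there is none. Define
\[
u(\emptyset)=0,\qquad u(A)=t\,(2L-\rho(A)).
\]
This function is monotone and its values on nonempty bundles lie in $[tL,2tL]$, so it is a valuation. It does not depend on $z$. When the buyers' valuations are $(u,v_{-i})$, their total value is at most $2tL+h<3tL$. Against these reports, let $D_\ell$ be the set that seller $w_\ell$ gives up and let $U_\ell$ be his gain.

\medskip\noindent\emph{Step 1: if $\ell$ is successful, then $D_\ell$ hits $R_\ell$ and $U_\ell\le h$.} Let the seller report $w_\ell$, and let buyer $i$ have valuation $u$. By reporting $\frac hm\varphi_{R_\ell}$ he would get a bundle that hits $R_\ell$ for a payment of at most $h/m$. So the bundle $A$ and the payment $p$ that result from reporting $u$ satisfy
\[
p\le u(A)-t(2L-\ell)+h/m .
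\]
Every other buyer pays at most $h/m$. Hence the revenue is at most $u(A)-t(2L-\ell)+h$. The bundle $A$ is contained in the $\ell$-allowed set $D_\ell$, so $u(A)\le t(2L-\ell)$. The revenue is thus at most $h$, and so is $U_\ell$. If $A$ did not hit $R_\ell$, then $u(A)\le t(2L-\ell-1)$ and the revenue would be at most $h-t<0$. This contradicts budget balance, because the seller receives a nonnegative amount. Hence $A$ hits $R_\ell$, and so does $D_\ell$.

\medskip\noindent\emph{Step 2: the seller's best option is usually isolated.} Let $\mathcal M$ be the family of sets that the seller can give up by making some report against $(u,v_{-i})$. By truthfulness, the amount $q(D)$ that he receives depends only on $D\in\mathcal M$. Neither $\mathcal M$ nor $q$ depends on $z$. Let $\mathcal M_\ell$ consist of the $\ell$-allowed members of $\mathcal M$. Since $D_\ell\in\mathcal M_\ell$, truthfulness gives
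\[
U_\ell=q(D_\ell)-c(D_\ell)=\max_{D\in\mathcal M_\ell}\big(q(D)-c(D)\big).
\]
In particular $U_0\ge U_1\ge\dots\ge U_L\ge0$. Call $\ell$ \emph{isolated} if $q(D)-c(D)\le U_\ell-\zeta/2$ for every $D\in\mathcal M_\ell$ other than $D_\ell$.

Suppose that some $D$ violates this inequality, and let $e$ belong to exactly one of $D$ and $D_\ell$. Then the maximum of $q-c$ over the members of $\mathcal M_\ell$ that contain $e$, and the maximum over those that do not, differ by less than $\zeta/2$. For a fixed item $e$ and fixed other coordinates of $z$, the difference between these maxima is a constant minus $z_e$. So at most one of the $t^2$ values of $z_e$ brings them that close. By a union bound over the items, $\ell$ is isolated with probability at least $1-1/t$.

\medskip\noindent\emph{Step 3: counting.} If $\ell$ is successful, then $D_\ell\notin\mathcal M_{\ell+1}$ by Step 1. If it is also isolated, then $U_{\ell+1}\le U_\ell-\zeta/2$. The sequence $U_\ell$ is nonincreasing and nonnegative, and it is at most $h$ at the first successful index. Hence, for every $z$, at most $2h/\zeta\le2t^5=2L/t$ indices are both successful and isolated. By Step 2, the expected number of indices $\ell<L$ that are not isolated is at most $L/t$.
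\end{proof}

\noindent\textbf{Completing the proof.} Whenever trade occurs in the experiment, the seller receives at least $x+2\delta$. We apply Lemma \ref{lem:revenue} with $\xi=x+\delta$, together with Claim \ref{cl:key}:
\[
(x+2\delta)\,\pi\le(x+\delta)(\pi+\delta^5)+3/t .
\]
Thus $\pi\le2\delta^4+3\lambda/t=O(\delta^4)$, and Claim \ref{cl:transfer} gives \eqref{eq:Qx}.

Now return to the seller $w^*$. Summing \eqref{eq:Qx} over the $\lambda$ values of $x$, we get that $\pi_1=\Pr[\emptyset\ne D^*\ne M]$ is $O(\delta^3)$. Let $\pi_2=\Pr[D^*=M]$. Lemma \ref{lem:revenue} with $\xi=1$ gives $(1+8\delta)\pi_2\le\pi_1+\pi_2+\delta^5$, so $\pi_2=O(\delta^2)$. By Lemma \ref{lem:opt} the buyers contribute $O(\delta)$ to the welfare. The seller contributes at most $1+8\delta$. Since $\delta\le1/\ln t$, the bound on $\OPT$ in Lemma \ref{lem:opt} gives the stated ratio.
\end{proof}

The proof uses valuations outside the support of the prior, but only finitely many. Giving each of them a sufficiently small positive probability changes $\OPT$ and $\ALG$ by an arbitrarily small amount. So the theorem also holds for mechanisms whose properties are required only on the support. Note also that the market is two-sided. By Proposition \ref{prop:variants}(b), the optimal ratio for two-sided markets with weak budget balance is $\ln t\pm O(\log\log t)$.

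\section{Bayesian Exchanges}\label{sec:bayes}

The Discounted Median mechanism takes the whole endowment of a seller, so that his decision does not depend on what the buyers want. In the Bayesian setting the seller can average over what they want, and we can take only the items that are actually sold.

For $T\subseteq E_j$, let $c_j(T)=v_j(E_j)-v_j(E_j\setminus T)$ be the cost to $j$ of giving up $T$. Let $d\ge2$ be an integer. The \emph{Expected Cost} mechanism completes the template of Section \ref{sec:template} as follows, once the roles are fixed.
\begin{enumerate}
\item The tariff of seller $j$ is $C_j(T)=\frac d{d-1}\Ex[c_j(T)]$, where the expectation is over the prior of $v_j$.
\item Let $\mathcal D_j$ be the distribution of $E_j\cap X(B)$ when the buyers are drawn from their priors, $j$ is active, and every other seller is active independently with probability $1/d$. Call $v_j$ \emph{willing} if
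\[
\Ex_{T\sim\mathcal D_j}[c_j(T)]\le\Ex_{T\sim\mathcal D_j}[C_j(T)].
\]
Let $\alpha_j$ be the prior probability that $v_j$ is willing.
\item A seller $j$ who reports a willing valuation becomes active with probability $1/(d\alpha_j)$. All other sellers are inactive.
\item Every seller keeps those of his items that the auction does not assign.
\end{enumerate}
The right-hand side of the inequality in step 2 is $\frac d{d-1}$ times the prior expectation of the left-hand side. Markov's inequality gives $\alpha_j\ge1/d$, so step 3 is well defined.

\begin{theorem}\label{thm:bayes-upper}
The Expected Cost mechanism is Bayesian truthful, interim individually rational and strongly budget balanced. With $k=d=1+\lceil H^{1/3}\rceil$, its approximation ratio is at most $\frac12H+O(H^{2/3})$.
\end{theorem}
\begin{proof}
Again only the sellers need an argument. Fix the roles and a seller $j$, and let everybody else be truthful. The other sellers are then active independently, each with probability exactly $1/d$. So the expected gain of $j$ from being active is $\Ex_{T\sim\mathcal D_j}[C_j(T)-c_j(T)]$, which is nonnegative exactly when $v_j$ is willing. His report determines only whether he is active with probability $1/(d\alpha_j)$ or with probability $0$. The truth is therefore optimal and has nonnegative expected gain.

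\begin{claim}\label{cl:half}
For every assignment $X$ we have $\Phi_j(X)\le(\frac12H+\ln2)\,C_j(E_j)$.
\end{claim}
\begin{proof}
If $T,T'\subseteq E_j$ are disjoint, then $E_j\setminus T$ and $E_j\setminus T'$ cover $E_j$. By subadditivity $c_j(T)+c_j(T')\le v_j(E_j)=c_j(E_j)$. Taking expectations, $C_j(T)+C_j(T')\le C_j(E_j)$.

Let $\kappa$ be the number of buyers who get an item of $E_j$, and let $p\le\frac12$. Draw $B_{2p}$, and split it into two parts by tossing a fair coin for each member. Both parts are distributed as $B_p$, and they hold disjoint subsets of $E_j$. With probability $(1-2p)^\kappa$ both subsets are empty. Hence
\[
\Ex\big[C_j(E_j\cap X(B_p))\big]\le\tfrac12\big(1-(1-2p)^\kappa\big)\,C_j(E_j).
\]
As in \eqref{eq:flat}, the range $p\le\frac12$ contributes at most $\frac12H_\kappa C_j(E_j)$ to $\Phi_j(X)$. By monotonicity, the range $p>\frac12$ contributes at most $C_j(E_j)\ln2$.
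\end{proof}

We have $C_j(E_j)=\frac d{d-1}\mu_j$. So Lemma \ref{lem:welfare} applies with $\gamma=\frac d{d-1}(\frac12H+\ln2)$, where the selected sellers are the active ones. Since $k\le3H$, the ratio is at most $\frac12H+O(H/k+H/d+kd)=\frac12H+O(H^{2/3})$.
\end{proof}

\begin{theorem}\label{thm:bayes-lower}
Every Bayesian truthful, interim individually rational mechanism with $\Ex[\sum_ip_i]\ge0$ has approximation ratio at least $\frac12\ln t-O(\log\log t)$.
\end{theorem}
\begin{proof}
Take the buyers of Section \ref{sec:buyers}, and a seller whose valuation is $(1+\delta)(\one_{T\ne\emptyset}+\one_{T=M})$ with probability $1$. Every trade costs him at least $1+\delta$. Lemma \ref{lem:revenue} with $\xi=1$ gives $(1+\delta)\Pr[\text{trade}]\le\Pr[\text{trade}]+\delta^5$, so $\Pr[\text{trade}]\le\delta^4$. By Lemma \ref{lem:opt}, $\ALG\le2+O(\delta)$ and $\OPT\ge\ln t-O(\log\log t)$.
\end{proof}

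\begin{thebibliography}{99}

\bibitem{BCW26}
Dirk Bergemann, Yang Cai, Kangning Wang, Jinzhao Wu, and Renzhe Xu.
\newblock Second-best trade is half efficient in multidimensional markets.
\newblock arXiv:2611.14489, 2026.

\bibitem{BD14}
Liad Blumrosen and Shahar Dobzinski.
\newblock Reallocation mechanisms.
\newblock arXiv:1404.6786, 2014.

\bibitem{BK21}
Alexander Braun and Thomas Kesselheim.
\newblock Truthful mechanisms for two-sided markets via prophet inequalities.
\newblock arXiv:2105.15032, 2021.

\bibitem{CGK17}
Riccardo Colini-Baldeschi, Paul Goldberg, Bart de Keijzer, Stefano Leonardi, Tim Roughgarden, and Stefano Turchetta.
\newblock Approximately efficient two-sided combinatorial auctions.
\newblock arXiv:1611.05342, 2016.

\bibitem{DMRS08}
Shahar Dobzinski, Aranyak Mehta, Tim Roughgarden, and Mukund Sundararajan.
\newblock Is Shapley cost sharing optimal?
\newblock In {\em SAGT}, 2008.

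\bibitem{DO17}
Shahar Dobzinski and Shahar Ovadia.
\newblock Combinatorial cost sharing.
\newblock arXiv:1704.08480, 2017.

\bibitem{DFL21}
Paul D\"utting, Federico Fusco, Philip Lazos, Stefano Leonardi, and Rebecca Reiffenh\"auser.
\newblock Efficient two-sided markets with limited information.
\newblock arXiv:2003.07503, 2020.

\bibitem{FLSS13}
Hu Fu, Brendan Lucier, Balasubramanian Sivan, and Vasilis Syrgkanis.
\newblock Cost-recovering Bayesian algorithmic mechanism design.
\newblock arXiv:1305.0598, 2013.

\bibitem{HM89}
Sergiu Hart and Andreu Mas-Colell.
\newblock Potential, value, and consistency.
\newblock {\em Econometrica}, 57(3):589--614, 1989.

\bibitem{LSD26}
Tingyi Lin, Yichen Shi, Ke Dong, Jiazhuo Li, Shawn Yu, and Huanxi Zhang.
\newblock The exact welfare guarantee of fixed-price bilateral trade.
\newblock arXiv:2609.35888, 2026.

\bibitem{MVV87}
Ketan Mulmuley, Umesh Vazirani, and Vijay Vazirani.
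\newblock Matching is as easy as matrix inversion.
\newblock {\em Combinatorica}, 7(1):105--113, 1987.

\bibitem{MS83}
Roger Myerson and Mark Satterthwaite.
\newblock Efficient mechanisms for bilateral trading.
\newblock {\em Journal of Economic Theory}, 29(2):265--281, 1983.

\end{thebibliography}

\appendix

\section{Missing Proofs of Section \ref{sec:upper}}

\subsection*{Proof of Proposition \ref{prop:variants}}

In both parts we run the Discounted Median mechanism without a bystander and burn the surplus. Truthfulness and individual rationality are unaffected.

For (a), take $k=2$ and $J=1$, and let every player outside $S$ be a buyer. This is essentially the mechanism of \cite{BD14}. We have $\sigma\le\frac12\le b$. Claim \ref{cl:median} gives $d=2$ and $\gamma=2H$, so by the proof of \eqref{eq:Z} we have $\Ex[Z]\ge\frac b4\OPT-\sigma HW$. A seller who gives up his endowment has $\Phi_j(X)\ge P_j\ge v_j(E_j)$, and every other seller keeps his endowment. The total value of the buyers is $Z+\sum_j\Phi_j(X)$, so the welfare is at least $Z+\sum_{j\in S}v_j(E_j)$. Hence $\ALG\ge\frac b4\OPT-\sigma(H-1)W$. By \eqref{eq:W},
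\[
\OPT\le\frac4b\big(1+\sigma(H-1)\big)\ALG\le(4H+4)\,\ALG .
\]

For (b), let the sellers be the players with nonempty endowments, let all other players be buyers, and take $J=1+\lceil\log_2H\rceil$. In an optimal allocation the sellers have expected total value at most $W$, so $\Ex[Y]\ge\OPT-W$. Claims \ref{cl:select} and \ref{cl:median} give $\ALG\ge\Ex[Z]\ge\frac1{2J}\big(\OPT-W-(H+1)W\big)$. By \eqref{eq:W}, $\OPT\le(H+2+2J)\,\ALG$. \qed

\end{document}
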